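\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\1}{\mathbf 1}
\newcommand{\zF}{\mathcal F}
\newcommand{\zO}{\mathcal O}
\newcommand{\bL}{\overline L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lat}{lat}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\rank}{rank}

\title{Lattice Bases for All Faces of Orientation Polytopes\\ and for Linear Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Silina construct in polynomial time an integral basis consisting of strongly connected orientations, for those faces of the orientation polytope that are defined by tight cuts. When some arcs are also prescribed, an integral basis need not exist. We give a deterministic polynomial-time algorithm that constructs a lattice basis consisting of orientations for \emph{every} face, and for $k$-arc-connected orientations with any $k$. This is a special case of a theorem on matroid intersection: for two matroids that are representable over a common field and given only by independence oracles, a basis of the lattice of common bases, consisting of common bases, can be found in deterministic polynomial time. Without representability this requires exponentially many queries. The proof shows that all congruences satisfied by the lattice come from skew-symmetric pieces, which play the role of the Petersen bricks of matching theory. As an application, we solve the corresponding parity-constrained problems, including strong orientation of mixed graphs.
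\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph, and let $e^+,e^-$ be the two directions of an edge $e$. An \emph{orientation} is a subset $O$ of $E^\pm:=E^+\cup E^-$ containing one arc from each pair. It is \emph{$k$-arc-connected} if $|\delta^-_O(U)|\ge k$ for all $\emptyset\ne U\subsetneq V$. Given a family $\zF$ of nonempty proper subsets of $V$ and a set $A\subseteq E^\pm$, let $\zO(G,k,\zF,A)$ be the set of $k$-arc-connected orientations $O$ with
\[
A\subseteq O\qquad\text{and}\qquad |\delta^-_O(U)|=k\quad\forall U\in\zF .
\]
By the theorem of Edmonds and Giles \cite{EG}, these sets are exactly the vertex sets of the faces of the polytope of $k$-arc-connected orientations. We identify sets with their indicator vectors, and write $\lat$ and $\lin$ for the generated lattice and the linear hull.

The main theorem of Liu and Silina \cite{LS} treats the case $k=1$, $A=\emptyset$. It finds in polynomial time a subset of $\zO$ that is an \emph{integral basis}, that is, a basis of $\lin(\zO)\cap\Z^{E^\pm}$. Existence had been proved by Abdi, Cornu\'ejols, Liu and Silina \cite{ACLS}, who also showed that it fails when arcs are prescribed. For a general face, the most one can ask for is a basis of $\lat(\zO)$. We construct one.

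\begin{theorem}\label{thm:orient}
There is a deterministic polynomial-time algorithm that, given $G$, $k\ge1$, $\zF$ and $A$, decides whether $\zO=\zO(G,k,\zF,A)$ is empty, and otherwise finds a basis of $\lat(\zO)$ consisting of members of $\zO$. If $A=\emptyset$, this basis is an integral basis.
\end{theorem}

We deduce this from a result that does not refer to graphs.

\begin{theorem}\label{thm:matroid}
Let $M_1,M_2$ be matroids on $E$ that are representable over a common field and have a common basis. The lattice generated by their common bases has a basis consisting of common bases. One can be found in deterministic polynomial time from independence oracles, without knowing the field or the representations.
\end{theorem}

The proof also determines the lattice (Theorem~\ref{thm:main}). As in \cite{LS}, a basis solves parity problems.

\begin{theorem}\label{thm:parity}
In the setting of Theorem~\ref{thm:orient} or~\ref{thm:matroid}, let some arcs or elements be red. In deterministic polynomial time one can find a member of $\zO$, respectively a common basis, whose number of red elements has a prescribed parity, or decide that none exists.
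\end{theorem}

For arbitrary matroids the parity problem needs exponentially many independence queries \cite[Section 6.1]{HIMOS}. Hence the algorithm of Theorem~\ref{thm:matroid} cannot be extended to all matroids. We do not know whether the existence statement can. We have not optimized the running time, and one subroutine has a very large constant factor.

\subsection{Proof overview}
\paragraph{\textbf{Reduction to systems}}
In both settings we must choose one vector from each of $n$ pairs so as to obtain a basis of an $n$-dimensional space. We call the pairs a \emph{system} and the good choices \emph{solutions}. Solutions correspond to the nonzero principal minors of a square matrix.

\paragraph{\textbf{Even steps}}
As in \cite{ACLS,LS}, we climb a chain of faces and add one solution for each dimension. In those papers one can always add a solution at lattice distance one from the previous face. Here this can fail. Theorem~\ref{thm:even} shows that in a step where it fails, the system decomposes along splits, and the step changes only skew-symmetric pieces. All distances are then even.

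\paragraph{\textbf{Augmentation}}
An even step creates a congruence that a later step may destroy. The chosen solutions would then generate a proper sublattice. We avoid this by changing the chain. A skew-symmetric piece has many facets of the relevant kind, and we use this freedom to place the later step below all the even ones (Theorem~\ref{thm:augment}). Eventually all even steps are at the top of the chain, and their congruences hold for all solutions.

\paragraph{\textbf{Ears and recognition}}
An ear decomposition supplies the face from which we start. To test a step using only an oracle, we must recognize skew-symmetric systems. We reduce this to polynomially many systems of bounded size.

\subsection{Related work}
\paragraph{\textbf{Dijoins and common bases}}
Besides \cite{ACLS,LS}, two earlier results indicate the special role of the prime $2$. Guenin and Hwang \cite{GH} obtain optimal dyadic packings of dijoins in weighted digraphs. H\"orsch, Imolay, Mizutani, Oki and Schwarcz \cite{HIMOS} find a common basis of nonzero label in polynomial time when the label group has no element of order two. The formulation of orientations as common bases is due to Frank and Tardos \cite{FT}.

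\paragraph{\textbf{Perfect matching lattices}}
Lov\'asz \cite{Lov87} described the matching lattice in terms of Petersen bricks. Carvalho, Lucchesi and Murty \cite{CLM} proved that it has a basis of perfect matchings, and Silina \cite{Sil} gave a polynomial-time construction. Theorem~\ref{thm:main} is an analogue of these three results for linear matroid intersection.

\paragraph{\textbf{Principal minors}}
Loewy \cite{Loewy} proved that an irreducible matrix without splits is determined by its principal minors up to diagonal similarity and transposition. Lemma~\ref{lem:prime} is a first-order analogue. Its proof uses the device of Hartfiel and Loewy \cite{HL} of inverting after a generic diagonal shift. Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR} treat matrices with splits and test equality of all principal minors deterministically. Their test decides the parity problem for explicitly given matrices in characteristic other than two. The representation we use for orientations is generic and not explicit, which is why we work with oracles. Split decomposition is due to Cunningham \cite{Cun}. Appendix~\ref{app:skew} uses the technique of shortening blocking sequences by pivots, as in \cite{GHW}.

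\paragraph{\textbf{Organization}}
Section~\ref{sec:prelim} introduces systems, and Section~\ref{sec:dec} their decompositions. Section~\ref{sec:aug} proves the augmentation theorem. Section~\ref{sec:basis} constructs the basis, and Section~\ref{sec:parity} proves Theorem~\ref{thm:parity}. The appendices contain the reduction to systems and the proofs of Theorems~\ref{thm:even} and~\ref{thm:test}.

\section{Preliminaries}\label{sec:prelim}
\begin{definition}[system, solution]
A \emph{system} $M$ on $E$ is a family of vectors $e^+,e^-$ $(e\in E)$ in an $|E|$-dimensional space over a field $\F$, such that some transversal of the pairs is a basis. These transversals are the \emph{solutions} of $M$.
\end{definition}

Algorithms access $M$ only through its rank function $r$. A solution of maximum weight can be found by weighted matroid intersection \cite[Ch.~41]{Sch}. The \emph{components} of $M$ are those of its matroid, and $c(M)$ is their number.

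Fix a solution $B$. Write the pair $v$ as $\{b_v,n_v\}$ with $b_v\in B$. The \emph{matrix of $M$ at $B$} is defined by $n_v=\sum_uK_{uv}b_u$. We also regard $K$ as a digraph on $E$, with an arc $u\to v$ when $K_{uv}\ne0$. The components of $M$ are those of the bipartite graph with an edge $b_un_v$ for each arc. The rank of each submatrix $K[I,J]$ can be found with one query. We abbreviate $K[S,S]$ to $K[S]$, and write $M[S]$ for the system with this matrix.

Call $S\subseteq E$ \emph{feasible} if $B\triangle S^\pm$ is a solution, that is, if $\det K[S]\neq0$. A set with exactly one cover by disjoint directed cycles is feasible. In particular, the node set of a shortest cycle through a given node is feasible.

The function $X\mapsto\rank K[E\setminus X,X]=r(X^\pm)-|X|$ is submodular and independent of $B$. We call $M$ \emph{irreducible} if it is positive on all nonempty proper subsets, that is, if $K$ is strongly connected. In an irreducible system with $|E|\ge2$, every vector lies in a solution, by the remark on shortest cycles.

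\paragraph{Lattices.}
Let $L(M)$ be the lattice generated by the differences of solutions. For irreducible $M$ put
\[
\bL(M):=\{x\in\Z^{E^\pm}: x_{e^+}+x_{e^-}=0\ \forall e\in E,\quad x(C)=0\text{ for every component }C\}.
\]
Then $L(M)\subseteq\bL(M)$, and we call $M$ \emph{saturated} if equality holds. An \emph{affine basis} is a list of solutions $B_0,\dots,B_d$ such that the vectors $B_i-B_0$, $i\ge1$, form a basis of $L(M)$. Since solutions satisfy $x_{e^+}+x_{e^-}=1$, an affine basis is a basis of the lattice generated by all solutions.

\paragraph{Faces.}
Let $w$ be a weight function on $E^\pm$ for which some solution $B$ is a maximum-weight basis of the matroid. Equivalently, $w(b_u)\ge w(n_v)$ for every arc $u\to v$. The arcs with equality are \emph{tight}. Keeping only these entries of $K$ defines a system $M_w$, whose bases are the maximum-weight bases of $M$. It does not depend on $B$: each vector is taken modulo the span of the heavier ones, and the weight classes are placed in a direct sum. This also gives a rank oracle for $M_w$.

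We call $M_w$ a \emph{face} of $M$ if it is irreducible. A face of a face is a face. For $w=\1_Z$ we write $M_Z$, and we call $h(T):=r(Z)-|T\cap Z|$ the \emph{height} of a transversal $T$. Solutions have nonnegative height. At a solution $B$ of height zero, write $K=K_0+K_1$, where $K_0$ consists of the tight arcs. The height of $S\subseteq E$ is that of $B\triangle S^\pm$, namely $\sum_{v\in S}(w(b_v)-w(n_v))$. It equals the number of arcs of $K_1$ in any cycle cover of $S$.

\begin{definition}[step]
A \emph{step} $M'\subset M''$ is a face $M'$ of $M''$ with $c(M')=c(M'')+1$. One component of $M''$ then divides into components $Z,Z'$ of $M'$, named so that every lost arc $u\to v$ has $b_u\in Z$ and $n_v\in Z'$. Thus $M'=M''_Z$. The step is \emph{unit} if $M''$ has a solution of height one, and \emph{even} otherwise.
\end{definition}

\begin{lemma}\label{lem:steps}
Let $M_0$ be a face of $M$, and let $t=c(M_0)-c(M)$.
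\begin{enumerate}
\item[(a)] A chain of steps $M_0\subset\dots\subset M_t=M$ can be found in polynomial time.
\item[(b)] Consider $x\mapsto(x(C))_C$, where $C$ ranges over the components of $M_0$. On $\bL(M)$ this map has kernel $\bL(M_0)$. Its image consists of all integer vectors that sum to zero within each component of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The non-tight arcs define an acyclic digraph on the components of $M_0$. Merge two components that are joined by an arc but by no longer path. The digraph stays acyclic, and a topological order gives the weights of $M_1$. Repeat.

(b) Form the graph whose nodes are the components of $M_0$ and whose edges are the pairs. It is connected because $M_0$ is irreducible. So every integer vector of total sum zero is the boundary of an integer flow in this graph.
\end{proof}

In a step, $x\mapsto -x(Z)$ therefore maps $\bL(M'')$ onto $\Z$ with kernel $\bL(M')$. If $M'$ is saturated and the step is unit, then $M''$ is saturated, and any solution of height one extends an affine basis of $M'$ to one of $M''$.

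\section{Splits, skew pieces, and decomposition}\label{sec:dec}
\subsection{Splits and gluing}
A \emph{split} of an irreducible system is a partition $(X,Y)$ of $E$ with $|X|,|Y|\ge2$ such that $K[X,Y]$ and $K[Y,X]$ have rank one.

Let $M^1,M^2$ be irreducible systems on $X+m$ and $Y+m$. Their \emph{gluing} $M$ is obtained by amalgamating the two spaces along the plane spanned by the common \emph{marker} $\{m^+,m^-\}$, and then discarding the marker. Solutions $B^1,B^2$ are \emph{compatible} if they use different marker vectors. Suppose that they are, and that their matrices have $K^1_{mm}=K^2_{mm}=0$. Then $B=(B^1\cup B^2)\setminus m^\pm$ is a solution of $M$. Substitution shows that its matrix is
\begin{equation}\label{eq:glue}
K[X]=K^1[X],\quad K[Y]=K^2[Y],\quad K_{xy}=K^1_{xm}K^2_{my},\quad K_{yx}=K^2_{ym}K^1_{mx}\qquad(x\in X,\ y\in Y).
\end{equation}
Conversely, given a split and a solution of $M$, factoring the two blocks expresses $M$ in this way. By \eqref{eq:glue}, $M$ is irreducible, and its components arise by uniting components of $M^1$ and $M^2$ that share a marker vector.

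\begin{lemma}\label{lem:faces}
In the situation of \eqref{eq:glue}, if each $B^i$ is a solution of a face $M^i_w$, then $M_w$ is the gluing of these faces. Conversely, if $B$ is a solution of a face $M_w$, then $w$ extends to the marker so that each $B^i$ is a solution of a face $M^i_w$.
\end{lemma}
\begin{proof}
Let $\beta$ be the marker vector in $B^2$. For an arc $x\to y$ we have $w(b_x)\ge w(\beta)\ge w(n_y)$. So the arc is tight exactly when both of its factors are tight. For the converse, put $w(\beta):=\min\{w(b_x):K^1_{xm}\ne0\}$. This equals $\max\{w(n_y):K^2_{my}\ne0\}$, because some arc from $X$ to $Y$ is tight. The other marker vector is treated symmetrically. By \eqref{eq:glue}, strong connectivity of the tight arcs passes to both pieces.
\end{proof}

A pair is \emph{determined} in a system if no two solutions differ only in that pair. Transversals of $X$ and $Y$ together form a solution of $M$ exactly when they are independent and their spans meet the marker plane in distinct lines. If $m$ is determined in both pieces, each such line is spanned by a marker vector. The solutions of $M$ then correspond bijectively to the compatible pairs, and \eqref{eq:glue} holds at every solution.

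Call a pair \emph{separated} if its two vectors lie in different components. A separated pair is determined.

\begin{lemma}\label{lem:plain}
If $m$ is separated in both pieces, then $c(M)=c(M^1)+c(M^2)-2$, and distinct components of a piece stay distinct. Moreover, $M$ is saturated if and only if both pieces are.
\end{lemma}
\begin{proof}
The first sentence follows from the description of the components. Each $x\in\bL(M)$ extends uniquely to vectors $x^i\in\bL(M^i)$, whose marker coordinates are given by the component equations. This identifies $\bL(M)$ with
\[
\{(x^1,x^2)\in\bL(M^1)\times\bL(M^2): x^1_{m^+}+x^2_{m^+}=0\}.
\]
Every solution of a piece extends to $M$, and each marker vector lies in a solution of each piece. Hence projection maps $L(M)$ onto $L(M^i)$ and $\bL(M)$ onto $\bL(M^i)$. This proves ``only if''.

For ``if'', the vectors of $L(M^1)$ that vanish on the marker are generated by differences of solutions using the same marker vector. So they lie in $L(M)$, and the same holds for $M^2$. Together with one difference of solutions that has $x^1_{m^+}=1$, they generate $\bL(M)$.
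\end{proof}

\subsection{Skew pieces}
\begin{definition}[skew system, side]
A system is \emph{skew} if it is irreducible, has one component, and its matrix becomes alternating after multiplying the rows by nonzero scalars. A \emph{side} of a skew system $Q$ is a transversal $Z$ such that $Q_Z$ is a face.
\end{definition}

Here \emph{alternating} means skew-symmetric with zero diagonal. The matrix condition says that there are nonzero scalars $\delta_e$ with $\sum_e\delta_e\phi(e^+)\phi(e^-)=0$ for all linear forms $\phi$. So it does not depend on $B$. The digraph of a skew system is a connected non-bipartite undirected graph, and all feasible sets have even size. In particular, every pair is determined, and $|T\cap Z|$ has the same parity for all solutions $T$ when $Z$ is a transversal.

The sides for which $B$ has height zero are the sets
\begin{equation}\label{eq:side}
Z=\{n_v:v\in I\}\cup\{b_v:v\notin I\},
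\end{equation}
where $I$ is a stable set and the edges between $I$ and its complement form a connected spanning subgraph. These edges are the tight ones. Thus $Q_Z$ has two components, $Z$ and its complement. It is saturated, since each tight edge is feasible and the edges of a spanning tree generate $\bL(Q_Z)$. An edge disjoint from $I$ is feasible and has height two, and such an edge exists.

\begin{definition}[decomposition, flattening]
A \emph{decomposition} expresses $M$ as a gluing of irreducible pieces along a tree. If there is more than one piece, each has at least three pairs. Each piece is declared \emph{skew} or \emph{plain}. Skew pieces are skew systems, and in a plain piece all markers are separated.

A \emph{flattening} is obtained by replacing each skew piece $Q$ by $Q_Z$ for some side $Z$. A weight function on all vectors, markers included, is \emph{adapted} if it is constant on each component of each plain piece, and takes two values on each skew piece, the larger one on a side.
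\end{definition}

Working inward from the leaves, we see that the solutions of $M$ correspond to compatible families of solutions of the pieces. Each entry of $K$ is a product of entries of the pieces along a path of the tree. By Lemma~\ref{lem:faces}, if $w$ is adapted, then $M_w$ is a face and a flattening. By Lemma~\ref{lem:plain}, all flattenings of a decomposition have the same number of components, and each is saturated exactly when all plain pieces are.

\subsection{The structure of even steps}
The next two theorems are proved in Appendices~\ref{app:even} and~\ref{app:test}.

\begin{theorem}\label{thm:even}
Let $M_Z$ be a face of $M$, and suppose that no solution has height one. Then $M$ has a decomposition for which $\1_Z$ extends to an adapted $0/1$ weight function that gives different weights to the two vectors of each marker.
\end{theorem}

\begin{theorem}\label{thm:test}
Given a face $M_Z$ of $M$, one can find in polynomial time a solution of height one or a decomposition as in Theorem~\ref{thm:even}. A rank query to a piece costs one query to $M$.
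\end{theorem}

Heights add over the pieces. So in an even step all heights are even, and the larger system is not saturated. The decomposition has a skew piece, since $M_Z\ne M$. We obtain a solution of height two by extending one from a skew piece, using solutions of height zero in the other pieces.

\begin{lemma}\label{lem:chain}
Given a chain of even steps $M_0\subset\dots\subset M_t$, one can find in polynomial time a decomposition of $M_t$ of which $M_0$ is a flattening.
\end{lemma}
\begin{proof}
For $t=0$, use a single plain piece. Otherwise apply Theorem~\ref{thm:test} to the last step, so that $M_{t-1}$ is a flattening. By Lemma~\ref{lem:faces}, each earlier $M_i$ is a gluing of faces of the flattened pieces. All markers are separated in these faces. Counting components by Lemma~\ref{lem:plain}, each earlier step changes exactly one piece, and changes it by a step. That step is even, because a solution of height one in the piece would extend to one of the whole system.

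A flattened skew piece is saturated, so it is not the top of an even step and never changes. Each plain piece $P$ is the top of a chain of even steps, and these chains have total length $t-1$. Decompose each $P$ by induction, and substitute. An old marker is separated in $P$. So it lies in a plain piece of the decomposition of $P$, and is separated there.
\end{proof}

\section{Augmenting a saturated face}\label{sec:aug}
A directed path $P$ is \emph{induced} if $K[P]$ has no arcs other than those of the path. We first show that a flattening can be fitted to such a path.

\begin{lemma}\label{lem:choose}
Let a decomposition of $M$ and a solution $B$ be given. Let $P$ be an induced path or a single node, and let $a$ be a vector in the pair of an end of $P$. One can find in polynomial time an adapted $w\ge0$ such that $w(a)=0$, $B$ is a solution of $M_w$, the arcs of $P$ are tight, and distinct components of $M_w$ have distinct weights. The same holds with $w\le0$.
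\end{lemma}
\begin{proof}
Consider a skew piece, with matrix $Q$ at the solution induced by $B$. Each of its pairs $i$ defines a \emph{branch} $E_i\subseteq E$. This is $\{i\}$ if $i$ is not a marker, and otherwise the set of pairs beyond $i$ in the tree. By \eqref{eq:glue}, there are scalars with
\[
K_{xy}=\lambda_xQ_{ij}\mu_y\qquad(x\in E_i,\ y\in E_j,\ i\ne j).
\]
Divide $P$ into maximal stretches that lie in one branch, and let $i_0,\dots,i_s$ be their branches. If $s\ge3$, then $Q_{i_2i_1}\ne0$ gives an arc from the last node of stretch $2$ to the first node of stretch $1$. If $s=2$ and $Q_{i_0i_2}\ne0$, there is an arc from stretch $0$ to stretch $2$. Both are impossible. So $i_0,\dots,i_s$ induce a path with at most two edges in the graph of $Q$, which we call the \emph{trace}. It contains the pair $m$ whose branch contains $a$. If the trace has no edge, replace it by any edge at $m$.

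Either colour class of the trace extends to a set $I$ as in \eqref{eq:side}. Indeed, while some node is neither in $I$ nor adjacent to $I$, add a node at distance two from $I$. Hence we can choose a side that keeps the trace tight and contains whichever vector of $m$ we wish.

Root the tree at the piece containing $a$. If that piece is skew, choose its side to avoid $a$. Give weight zero to the component of $a$ in the flattened root, and distinct positive weights to its other components. Now proceed outward. On entering a piece, the two vectors of the entering marker already have distinct weights. In a skew piece this marker is $m$, and we choose the side containing its heavier vector. In a plain piece, the two components containing the marker vectors inherit their weights, and every other component gets a new positive weight. Every factor of an arc of $P$ is then tight. The case $w\le0$ is symmetric.
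\end{proof}

\begin{theorem}\label{thm:augment}
Let $M'\subset M''$ be a unit step. Suppose that a decomposition of $M'$ with a saturated flattening $M_0$ is given. Then one can find in polynomial time a unit step $N'\subset N''$ between faces of $M''$, such that $N'$ is saturated and $c(N')=c(M_0)$.
\end{theorem}
\begin{proof}
Let $Z,Z'$ be the two components of the step. Take a solution $T$ of height one and a solution $B$ of height zero, and let $S$ be the set of pairs in which they differ. If $K_0[S]$ has a cycle, a shortest one is feasible and has height zero. Use it to move $B$ closer to $T$, and repeat until $K_0[S]$ is acyclic.

A cycle cover of $S$ contains a cycle with exactly one arc of $K_1$. Take a shortest such cycle within $S$. It consists of a path $P$ of $K_0$ from $u$ to $v$ and an arc $v\to u$ of $K_1$, so $b_v\in Z$ and $n_u\in Z'$. By minimality and acyclicity, $P$ is induced in $K_0$, and this cycle is the only cycle cover of its node set in $K$. So $B\triangle P^\pm$ is a solution of height one.

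Apply Lemma~\ref{lem:choose} to $M'$ and $P$ twice. This gives $w_1\ge0$ with $w_1(b_v)=0$, and $w_2\le0$ with $w_2(n_u)=0$. Let $w$ equal $w_2$ on the component $Z'$, including its marker vectors, and $w_1$ elsewhere. Every skew piece, and every component of a plain piece, lies within one component of $M'$. Hence $w$ is adapted. So $N':=M'_w$ is a flattening, and is therefore saturated with $c(N')=c(M_0)$.

Every arc $x\to y$ of $K_1$ has $w(b_x)\ge0\ge w(n_y)$. Thus $N'':=M''_w$ is a face with solution $B$. The tight arcs of $K_1$ include $v\to u$. They all join the unique component of $N'$ of weight zero in $Z$ to the unique one in $Z'$. So $N'\subset N''$ is a step. Our cycle is tight and uses exactly one of these arcs, so the step is unit.
\end{proof}

\section{Ear decomposition and basis construction}\label{sec:basis}
Let $M$ be irreducible, fix a solution $B$, and let $\emptyset\ne U\subsetneq E$ with $K[U]$ strongly connected. An \emph{ear} of $U$ is a shortest path $P=x_1\dots x_s$ outside $U$ with an arc from $U$ to $x_1$ and an arc from $x_s$ to $U$. Arcs from $U$ enter $P$ only at $x_1$, and arcs to $U$ leave $P$ only at $x_s$. There is no arc $x_i\to x_j$ with $j>i+1$.

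\begin{lemma}\label{lem:ear}
Suppose that a decomposition of $M[U]$ with saturated plain pieces is given. In polynomial time one can find a saturated face $N'$ of $M[U]$, a saturated face $N$ of $M[U\cup P]$, and solutions that extend any affine basis of $N'$ to one of $N$.
\end{lemma}
\begin{proof}
Choose an arc $u\to x_1$ with $u\in U$. Let $w\ge0$ be given by Lemma~\ref{lem:choose} for $a=b_u$, and put $N':=M[U]_w$. Set
\[
w(b_{x_s}):=\max\{w(n_v):v\in U,\ x_s\to v\},
\]
and give weight zero to the other vectors of $P$. Every arc in $U\cup P$ satisfies the required inequality. The path $P$, the arc $u\to x_1$, and some arc from $x_s$ to $U$ are tight. So $N:=M[U\cup P]_w$ is a face. The components of $N'$ have distinct weights, so they lie in distinct components of $N$. Hence the vectors of $\bL(N)$ that vanish on $P^\pm$ form $\bL(N')$.

Call $[i,j]$ a \emph{closed interval} if $i\le j$ and $x_j\to x_i$ is a tight arc. Form a graph on $\{0,\dots,s\}$ with an edge $\{i-1,j\}$ for each closed interval $[i,j]$, and with the edge $\{0,s\}$ for $[1,s]$. Choose a spanning forest greedily, taking shorter intervals first. No chosen interval is a disjoint union of two or more closed intervals, since its ends would already have been connected.

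Consequently each chosen closed interval has a unique cycle cover and is feasible in $N$. If $[1,s]$ is chosen and is not closed, complete $P$ to a tight cycle by a shortest path in $U$. This cycle is again the unique cycle cover of its node set. So for each chosen interval we have a solution that, on $P$, differs from $B$ exactly in that interval.

Let $z\in\bL(N)$. Put $z_i=z(n_{x_i})$, $z_0=z_{s+1}=0$, and $d_i=z_{i+1}-z_i$ for $0\le i\le s$. For $0<i<s$ we have $d_i=z(\{b_{x_i},n_{x_{i+1}}\})$. So the component equations of $N$ show that $d$ sums to zero on each tree of the forest that avoids $0$ and $s$. The total sum is zero, so the same holds for the remaining tree. Thus $(z_1,\dots,z_s)$ is a unique integer combination of the chosen intervals. Subtracting the corresponding differences of solutions leaves a vector of $\bL(N')=L(N')$.
\end{proof}

\begin{theorem}\label{thm:main}
Every irreducible system $M$ has a decomposition whose plain pieces are saturated. For a suitable flattening $M_0$,
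\begin{equation}\label{eq:lattice}
L(M)=\{x\in\bL(M): x(C)\text{ is even for every component $C$ of }M_0\}.
\end{equation}
In particular, $\bL(M)/L(M)\cong(\Z/2\Z)^t$ with $t=c(M_0)-c(M)$. The decomposition, and an affine basis of $M$, can be found in deterministic polynomial time. The basis has $|E|-c(M)+2$ members.
\end{theorem}
\begin{proof}
Suppose first that we have a saturated face $M_0$ of $M$. Join it to $M$ by a chain of steps, and test each step by Theorem~\ref{thm:test}. If there is a unit step, let $M'\subset M''$ be the first. By Lemma~\ref{lem:chain}, $M_0$ is a flattening of a decomposition of $M'$. Theorem~\ref{thm:augment} then gives a saturated face $N''$ with $c(M_0)-1$ components. Replace $M_0$ by $N''$ and start again. After at most $2|E|$ rounds all steps are even, and Lemma~\ref{lem:chain} gives a decomposition of $M$ with saturated plain pieces.

To obtain the first saturated face, begin with a single pair $U$. The system $M[U]$ is saturated and has an obvious affine basis. Add ears one at a time. After each ear, apply Lemma~\ref{lem:ear}, and then the previous paragraph to $M[U\cup P]$.

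We end with a saturated face $M_0$ and a chain of even steps $M_0\subset\dots\subset M_t=M$. If $|E|>1$, then $M_0$ was produced by Lemma~\ref{lem:ear} or Theorem~\ref{thm:augment}. In both cases we know a system $N'$, and solutions that extend any affine basis of $N'$ to one of $M_0$. Compared with $M$, the system $N'$ has fewer pairs, or the same pairs and more components. One recursive call on $N'$ therefore gives an affine basis of $M_0$. The recursion has depth $O(|E|^2)$. Every system on which it is called is obtained from the input by fixing pairs and taking one face, so all oracles take polynomial time.

Add one solution of height two for each of the $t$ steps. By Lemma~\ref{lem:steps}, the differences of the chosen solutions from one of them form a basis of a sublattice of index $2^t$ in $\bL(M)$. By the same lemma, the right side of \eqref{eq:lattice} has quotient $(\Z/2\Z)^t$. It therefore suffices to show that the right side contains $L(M)$.

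Let $C$ be a component of the flattening $M_0$, together with its marker vectors. Let $T$ be a solution of $M$, and let $T^i$ be the solutions it induces in the pieces. Then $|T\cap C|$ equals $\sum_i|T^i\cap C|$ minus the number of marker vectors in $C$. The term of a plain piece is constant. In a skew piece, $C$ is empty, a side, or the complement of a side, so the term has constant parity. This proves the inclusion. Finally, $\bL(M)$ is the cycle lattice of a connected graph with $c(M)$ nodes and $|E|$ edges, which gives the size of the basis.
\end{proof}

If $M$ is reducible, then $K$ is block triangular. Its solutions are the products of solutions of the systems $M[U]$, where $U$ ranges over the strong components. Fix one member of an affine basis of each factor, and vary one factor at a time. This gives an affine basis of every system in polynomial time.

\section{Parity-constrained orientations and common bases}\label{sec:parity}
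\begin{proof}[Proof of Theorem~\ref{thm:parity}]
We argue as in \cite{LS}. Every solution is an integer combination of an affine basis, with coefficients summing to one. If all members of the basis have the wrong parity, then so does every solution. Otherwise we output a member of the basis.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACLS} A. Abdi, G. Cornu\'ejols, S. Liu, O. Silina. Strongly connected orientations and integer lattices. IPCO 2025. arXiv:2410.13665.
\bibitem{CLM} M. H. de Carvalho, C. L. Lucchesi, U. S. R. Murty. Optimal ear decompositions of matching covered graphs and bases for the matching lattice. J. Combin. Theory Ser. B 85 (2002).
\bibitem{CGGR} A. Chatterjee, S. Ghosh, R. Gurjar, R. Raj. Characterizing and testing principal minor equivalence of matrices. arXiv:2410.01961.
\bibitem{Cun} W. H. Cunningham. Decomposition of directed graphs. SIAM J. Algebraic Discrete Methods 3 (1982).
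\bibitem{EG} J. Edmonds, R. Giles. A min-max relation for submodular functions on graphs. Ann. Discrete Math. 1 (1977).
\bibitem{FT} A. Frank, \'E. Tardos. Matroids from crossing families. In: Finite and Infinite Sets, North-Holland, 1984.
\bibitem{GHW} J. Geelen, P. Hlin\v en\'y, G. Whittle. Bridging separations in matroids. SIAM J. Discrete Math. 18 (2005).
\bibitem{GH} B. Guenin, S. Hwang. Dyadic packing of dijoins. SIAM J. Discrete Math. (2025).
\bibitem{HL} D. J. Hartfiel, R. Loewy. On matrices having equal corresponding principal minors. Linear Algebra Appl. 58 (1984).
\bibitem{HIMOS} F. H\"orsch, A. Imolay, R. Mizutani, T. Oki, T. Schwarcz. Problems on group-labeled matroid bases. arXiv:2402.16259.
\bibitem{LS} S. Liu, O. Silina. Lattice structure and efficient basis construction for strongly connected orientations. arXiv:2603.17424.
\bibitem{Loewy} R. Loewy. Principal minors and diagonal similarity of matrices. Linear Algebra Appl. 78 (1986).
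\bibitem{Lov77} L. Lov\'asz. Flats in matroids and geometric graphs. In: Combinatorial Surveys, Academic Press, 1977.
\bibitem{Lov87} L. Lov\'asz. Matching structure and the matching lattice. J. Combin. Theory Ser. B 43 (1987).
\bibitem{Sch} A. Schrijver. Combinatorial Optimization: Polyhedra and Efficiency. Springer, 2003.
\bibitem{Sil} O. Silina. A polyhedral perspective on the perfect matching lattice. arXiv:2511.03863.
\end{thebibliography}

\appendix
\section{Reduction to systems}\label{app:red}
\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Take the direct sum of $M_1$ on $E^+$ and the dual of $M_2$ on $E^-$. This is a system, and its solutions are the sets $B^+\cup(E\setminus B)^-$ with $B$ a common basis. An affine basis projects to affinely independent common bases that generate all the others. Common bases have equal size, so these are linearly independent, apart from the trivial case of rank zero.
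\end{proof}

For orientations we need a representation. Assume $|V|\ge2$. For real subspaces $(W_v)_{v\in V}$, put $\rho(U)=\dim\sum_{v\in U}W_v$, and call the set
\[
\mathcal Q=\{x\in\Z^V_{\ge0}:x(U)\le\rho(U)\ \forall U\subseteq V,\ \ x(V)=\rho(V)\}
\]
\emph{linear}. By Rado's theorem on independent transversals, $x\in\mathcal Q$ exactly when $x_v$ generic vectors from each $W_v$ together form a basis of the sum. Moreover, for any spanning families of the $W_v$, the set $\mathcal Q$ consists of the \emph{profiles} of the bases contained in their union, where the profile counts the vectors taken from each family. Take $c$ vectors in each family and dualize. This shows that $c\1-\mathcal Q$ is linear whenever it is nonnegative.

We use Lov\'asz's theorem on Dilworth truncation \cite{Lov77}: if all $W_v$ are nonzero and $H$ is a generic hyperplane, the polymatroid of the subspaces $W_v\cap H$ is $\{x\ge0:x(U)\le\rho(U)-1\ \forall U\ne\emptyset\}$. Consequently
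\[
\mathcal Q^\downarrow:=\{x:x+\1_u\in\mathcal Q\ \forall u\in V\}
\]
is linear if it is nonempty. The same holds for $\mathcal Q^\uparrow:=\{x:x-\1_u\in\mathcal Q\ \forall u\in V\}=c\1-(c\1-\mathcal Q)^\downarrow$.

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
The existence of a $k$-arc-connected orientation with given lower bounds on the in-degrees can be tested in polynomial time by submodular flows \cite[Chs.~60--61]{Sch}. In particular, we may assume that $G$ has a $k$-arc-connected orientation. Let $i(U)$ be the number of edges inside $U$, and put
\[
\mathcal Q_k:=\{x\in\Z^V:x(V)=|E|,\ \ x(U)\ge i(U)+k\ \ \forall\,\emptyset\ne U\subsetneq V\}.
\]
By Hall's theorem, $\mathcal Q_0$ is the set of in-degree vectors of orientations. It is linear, with $W_v$ spanned by the unit vectors of the edges at $v$. An orientation with in-degree vector $x$ has $x(U)-i(U)$ arcs entering $U$. So it is $k$-arc-connected exactly when $x\in\mathcal Q_k$.

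A vector lies in $\mathcal Q_k$ exactly when adding any $k$ unit vectors and subtracting any $k$ unit vectors yields a member of $\mathcal Q_0$. Thus $\mathcal Q_k$ arises from $\mathcal Q_0$ by $k$ applications each of $\downarrow$ and $\uparrow$, and is linear. Let $(W_v)$ represent it, and assign to each arc with head $v$ a generic vector of $W_v$. This gives a system $M$ whose solutions are the $k$-arc-connected orientations. A set of arcs is independent exactly when its in-degree vector is dominated by a member of $\mathcal Q_k$. So the test above provides the oracle.

Let $w$ be $\1_A$ minus the sum, over $U\in\zF$, of the indicator vector of the arcs with head in $U$. Every basis has weight at most $|A|-\sum_{U\in\zF}(i(U)+k)$, and $\zO$ is the set of solutions that attain this bound. Weighted matroid intersection tests whether there is one. If there is, $\zO$ is the set of solutions of $M_w$, and Section~\ref{sec:basis} gives the basis.

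Now let $A=\emptyset$, so that membership in $\zO$ depends only on in-degrees. Reversing a directed cycle preserves membership, and the directed cycles of a strongly connected digraph generate all its integer circulations. So $L(M_w)$ contains every integer vector with zero pair sums and zero in-degrees. The in-degree vectors of $\zO$ are the profiles of the bases of the matroid of $M_w$. By basis exchange, their differences generate a lattice that is generated by vectors of the form $\1_u-\1_v$. Such a lattice contains every integer vector of its span. Hence the same holds for $L(M_w)$, and $\lat(\zO)=\lin(\zO)\cap\Z^{E^\pm}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:even}}\label{app:even}
Fix a solution of height zero. Write $w=\1_Z$ and $K=K_0+K_1$, so that $K_0$ is strongly connected.

\begin{lemma}\label{lem:prime}
If $K_1\ne0$ and no solution has height one, then $M$ has a split, or $M$ is skew with side $Z$.
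\end{lemma}
\begin{proof}
Let $\Xi$ be a diagonal matrix of indeterminates $\xi_i$, and work over $\F(\xi)[\eps]/(\eps^2)$. Put
\[
R=(\Xi+K_0)^{-1},\qquad \tilde R=(\Xi+K_0+\eps K_1)^{-1}=R-\eps RK_1R .
\]
Every entry $R_{ij}$ is nonzero, since a shortest path from $i$ to $j$ contributes a monomial to the corresponding cofactor that does not cancel. Write $\tilde R_{ij}=R_{ij}(1+\eps\theta_{ij})$.

By hypothesis, $f=\det(\Xi+K_0+\eps K_1)$ does not involve $\eps$. By Jacobi's identity, $\det\tilde R[S]=f^{-1}(\prod_{i\in S}\partial/\partial\xi_i)f$, so no principal minor of $\tilde R$ involves $\eps$. For a directed cycle $\Gamma$ in the complete digraph, let $R(\Gamma)$ be the product of the $R_{ij}$ along $\Gamma$, and let $\theta(\Gamma)$ be the sum of the $\theta_{ij}$. Expanding the minors into cycles gives, by induction on $|S|$,
\begin{equation}\label{eq:cycles}
\sum_{\Gamma\text{ with node set }S}\theta(\Gamma)R(\Gamma)=0 .
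\end{equation}
For $|S|\le2$, this says that $\theta$ is alternating. Call a triangle $ijk$ \emph{red} if $\theta(ijk)\ne0$, and \emph{blue} if $R(ijk)\ne R(kji)$. By \eqref{eq:cycles}, no triangle is both. We have
\begin{equation}\label{eq:cocycle}
\theta(ijk)-\theta(ijl)+\theta(ikl)-\theta(jkl)=0,
\end{equation}
and the ratios $R(ijk)/R(kji)$ satisfy the multiplicative analogue. So no set of four nodes has exactly one red triangle, or exactly one blue triangle.

\begin{claim}
There is a red triangle. If there is no blue triangle, then $M$ is skew with side $Z$.
\end{claim}
\begin{proof}[Proof of Claim]
If no triangle is red, then $\theta_{ij}=t_i-t_j$ for some $t$. With $T=\operatorname{diag}(t)$, we get $-RK_1R=TR-RT$, and so $K_1=TK_0-K_0T$. The supports of $K_0$ and $K_1$ are disjoint, so $K_1=0$, a contradiction.

If no triangle is blue, then $R\Delta^{-1}$ is symmetric for some invertible diagonal $\Delta$. Hence $\Delta K_0$ is symmetric. Since $K_0$ is connected, we may take $\Delta$ over $\F$. The matrix $RK_1R\Delta^{-1}$ has entries $-\theta_{ij}(R\Delta^{-1})_{ij}$, so it is alternating. It equals $(R\Delta^{-1})(\Delta K_1)(R\Delta^{-1})$, so $\Delta K_1$ is alternating too.

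Both supports are therefore symmetric. An end $u$ of an arc of $K_1$ has $(w(b_u),w(n_u))=(1,0)$. Along an edge of $K_0$ these two values are interchanged. So every node has type $(1,0)$ or $(0,1)$, the graph of $K_0$ is bipartite between the types, and $K_1$ is supported on the first type. Negating the rows of the second type makes $\Delta K$ alternating. Its graph is not bipartite, since $K_1\ne0$, so $M$ has one component. Finally, $Z$ is a transversal.
\end{proof}

Assume from now on that both colours occur. Call a set of four nodes \emph{mixed} if it contains triangles of both colours. Such a set exists. Indeed, take a blue triangle $okl$. By \eqref{eq:cocycle}, $o$ lies in a red triangle $oij$. Suppose that no red triangle shares an edge with a blue one. Then $oik$ and $ojk$ are not red, so $ijk$ is red. Likewise $ikl$ is blue. These two triangles share an edge, a contradiction.

A mixed set has two triangles of each colour. So it can be labelled $(12|34)$, meaning that $123,124$ are red and $134,234$ are blue.

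\begin{claim}\label{cl:split}
For every mixed set $(12|34)$, the matrix $K_0$ has a split $(X,Y)$ with $1,2\in X$ and $3,4\in Y$.
\end{claim}
\begin{proof}[Proof of Claim]
Adding $t_i-t_j$ to $\theta_{ij}$, and conjugating $R$ by a diagonal matrix, does not affect \eqref{eq:cycles}. To evaluate it on the mixed set, we may therefore assume that $\theta$ vanishes there except on the edge $12$, and that $R$ is symmetric there except on the edge $34$. The equation becomes
\[
\theta_{12}R_{12}(R_{34}-R_{43})(R_{14}R_{23}-R_{13}R_{24})=0 .
\]
Thus $R_{14}/R_{24}=R_{13}/R_{23}$, and also $\theta(124)=\theta(123)$. Both statements are independent of the normalization. Put
\[
Y:=\{y\notin\{1,2\}:\tilde R_{1y}/\tilde R_{2y}=\tilde R_{13}/\tilde R_{23}\},\qquad X:=E\setminus Y .
\]
The condition on $y$ says that $R_{1y}/R_{2y}=R_{13}/R_{23}$ and $\theta(12y)=\theta(123)$. So $3,4\in Y$.

Let $\tilde H_{uv}=\tilde R_{uv}-\tilde R_{u3}\tilde R_{1v}/\tilde R_{13}$. From $\partial\tilde R_{uv}/\partial\xi_x=-\tilde R_{ux}\tilde R_{xv}$ we get $\partial\tilde H_{uv}/\partial\xi_x=-\tilde H_{ux}\tilde H_{xv}$. For $y\in Y$ we have $\tilde H_{1y}=\tilde H_{2y}=0$, and so $\tilde H_{2x}\tilde H_{xy}=0$ for all $x$. If $x\in X\setminus\{1,2\}$, then $\tilde H_{2x}\ne0$, so $\tilde H_{xy}$ is not a unit. Hence $\tilde H[X,Y]$ vanishes modulo $\eps$, and $R[X,Y]$ has rank one.

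If $\theta(12y)=\theta(123)$, then $12y$ is red and hence not blue, so $R_{y1}/R_{y2}=(R_{21}/R_{12})(R_{1y}/R_{2y})$. It follows that the transpose of $\tilde R$ defines the same set $Y$. So $R[Y,X]$ also has rank one. Corresponding off-diagonal blocks of a matrix and its inverse have equal rank. Thus $R$ and $K_0$ have the same splits.
\end{proof}

Fix $(12|34)$, and choose the split in Claim~\ref{cl:split} with $X$ maximal. For distinct $y,y'\in Y$, whether $xyy'$ is blue does not depend on $x\in X$. In particular, $x34$ is blue for all $x\in X$.

We show that $\theta(xy3)$ does not depend on $x\in X$, for each $y\in Y\setminus\{3\}$. This is clear unless some $xy3$ is red. In that case $y\ne4$, and $\{x,y,3,4\}$ is mixed, with labelling $(xy|34)$ or $(3y|x4)$.

In the first case, Claim~\ref{cl:split} gives a split $(X',Y')$ with $x,y\in X'$ and $3,4\in Y'$. Since $X\cap X'\ne\emptyset$, submodularity and strong connectivity show that $X\cup X'$ defines a split. This contradicts maximality. In the second case, $x'y4$ and $x'34$ are blue for every $x'\in X$, so \eqref{eq:cocycle} gives $\theta(x'y3)=\theta(y34)$, as required.

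Therefore $\theta_{xy}$ has the form $s_x+t_y$ on $X\times Y$. So $\tilde R[X,Y]$ and $\tilde R[Y,X]$ are outer products. By the block equations for an inverse, so are the two off-diagonal blocks of $K_0+\eps K_1$. Take a tight arc $x\to y$ from $X$ to $Y$. The $2\times2$ minor of $K_0+\eps K_1$ on rows $x,x'\in X$ and columns $y,y'\in Y$ vanishes modulo $\eps^2$. As a polynomial, it is $\eps^{d}$ times the same minor of $K$, where $d=w(b_{x'})-w(n_{y'})\le1$. So the minor of $K$ is zero. Hence $K[X,Y]$ has rank one, and by symmetry so does $K[Y,X]$.
\end{proof}

Given a split of $M$, form $M^1,M^2$ by \eqref{eq:glue}, and extend $w$ by Lemma~\ref{lem:faces}. Call the split \emph{crossing} if the two marker vectors get different weights.

\begin{lemma}\label{lem:lift}
If $M^1$ or $M^2$ has a solution of height one, then so does $M$.
\end{lemma}
\begin{proof}
For $S\subseteq X$ and $S'\subseteq Y$, expansion of \eqref{eq:glue} gives
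\[
\det K[S\cup S']=\det K[S]\det K[S']-\det K^1[S+m]\det K^2[S'+m].
\]
A feasible set of $M^1$ that avoids $m$ is feasible in $M$. So let $S+m$ be feasible of height one in $M^1$. Choose $S'+m$ feasible of height zero in $M^2$. Then $S\cup S'$ has height one. If it is not feasible, then $S$ and $S'$ are both feasible, and one of them has height one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
We use induction on $|E|$. If $K_1=0$, take one plain piece. By Lemma~\ref{lem:prime}, we may otherwise assume that $M$ has a split. By Lemma~\ref{lem:lift} and induction, $M^1$ and $M^2$ have the required decompositions.

If the split is crossing, join the two trees at $m$. If it is not, the two pieces containing $m$ are plain, since every pair of a skew piece has two different weights. Glue these two into one plain piece. The weight is constant on its components. In both cases each remaining marker has two different weights, so it is separated in every plain piece containing it.
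\end{proof}

\section{Proof of Theorem~\ref{thm:test}}\label{app:test}
The existence statements of Theorem~\ref{thm:main} depend only on Theorem~\ref{thm:even}, since Theorem~\ref{thm:test} is used there only to make the choices efficiently. We may therefore use them here.

\subsection{Recognizing skew systems}\label{app:skew}
\begin{lemma}\label{lem:small}
If $M$ is irreducible, has one component and no split, and all its feasible sets have even size, then $M$ is skew.
\end{lemma}
\begin{proof}
The vector $\1_{e^+}-\1_{e^-}$ lies in $\bL(M)$ but not in $L(M)$. So $M$ is not saturated. The decomposition in Theorem~\ref{thm:main} has a single piece, which must be skew.
\end{proof}

\begin{lemma}\label{lem:recognize}
One can decide in polynomial time whether an irreducible system without splits is skew.
\end{lemma}
\begin{proof}
To \emph{pivot} on a feasible set $S$ is to replace $B$ by $B\triangle S^\pm$. Outside $S$, this replaces $K$ by a Schur complement. We \emph{reject}, meaning that $M$ is not skew, if $c(M)>1$, or if at any time $K$ has a loop or a non-symmetric support. Thus $K$ always defines a connected non-bipartite graph.

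The \emph{gain} of a cycle is the product of $-K_{uv}/K_{vu}$ along it. Scaling rows along a spanning tree shows that $M$ is skew exactly when all fundamental cycles have gain one. Dividing these along chords, it suffices to check polynomially many chordless cycles $C$. For each of them we start from the original matrix, and either reject or verify that the gain is one.

\emph{Step 1: shortening $C$.}
Suppose $|C|\ge5$, and let $a,b,c,d$ be consecutive on $C$. Pivoting on $\{b,c\}$ creates the entries $K'_{ad}=-K_{ab}K_{cd}/K_{cb}$ and $K'_{da}=-K_{dc}K_{ba}/K_{bc}$. It leaves a shorter chordless cycle with the same gain. A triangle has gain one exactly when it is not feasible. So let $C=abcd$. If $K[\{a,c\},\{b,d\}]$ and $K[\{b,d\},\{a,c\}]$ are both singular, the gain is one. Otherwise $K[C]$ has no split, which we now assume.

\emph{Step 2: attaching an odd cycle.}
Let $D$ be a shortest odd cycle. Distances along $D$ equal distances in the graph. The nodes in or adjacent to $C$ are within distance four of each other. So if $|D|\ge11$, some edge of $D$ avoids all of them. Pivoting on that edge leaves $K[C]$ unchanged and creates a shorter odd cycle. We may therefore assume $|D|\le9$.

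If a shortest path $p_0\dots p_\ell$ from $C$ to $D$ has $\ell\ge5$, pivot on $\{p_2,p_3\}$. This shortens the path and leaves $K[C\cup D]$ unchanged. We obtain a connected non-bipartite set $N_0\supseteq C$ with $|N_0|\le16$.

\emph{Step 3: removing splits.}
We maintain a connected set $N\supseteq N_0$, starting with $N=N_0$. Call $W\subset N$ \emph{peripheral} if $|W\cap C|\le1$ and both $K[W,N\setminus W]$ and $K[N\setminus W,W]$ have rank one. Singletons are peripheral. The union of two intersecting peripheral sets is peripheral, by submodularity and because $K[C]$ has no split. So the maximal peripheral sets partition $N$ into \emph{classes}.

Entries between different classes $i,j$ have the form $K_{uv}=\lambda_uQ_{ij}\mu_v$. In each class choose a representative with a neighbour in another class, taking it from $C$ if possible, and otherwise from $N_0$ if possible. Since $N_0$ is connected, every class that meets $N_0$ is represented in $N_0$. Delete from $N$ all non-representatives outside $N_0$. The set stays connected. No classes merge, because the relevant ranks for a union of classes are ranks of blocks of $Q$.

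If all classes are now singletons, then $M[N]$ has no split. Test all subsets of $N$ for feasibility. If an odd one is feasible, reject. Otherwise $M[N]$ is skew by Lemma~\ref{lem:small}, and $C$ has gain one.

In the remaining case some class $Y\subseteq N_0$ has at least two nodes. Put $X=N\setminus Y$, choose an edge $xy$ with $x\in X$ and $y\in Y$, and define on all of $E$
\[
H_{uv}:=K_{uv}-K_{uy}K_{xv}/K_{xy}.
\]
For disjoint sets $X'\ni x$ and $Y'\ni y$, the block $K[X',Y']$ has rank one exactly when $H[X',Y']=0$. If the digraph of $H$ has no path from $X$ to $Y$, reject: in a skew system, the set reachable from $X$ would define a split. Otherwise let $v_1,\dots,v_\ell$ be the inner nodes of a shortest such path.

\begin{claim}\label{cl:short}
If $\ell\ge11$, we can reject, or perform a pivot that shortens this path and changes $K[N]$ only by multiplying $K[X,Y]$ and $K[Y,X]$ by nonzero scalars.
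\end{claim}
\begin{proof}[Proof of Claim]
Suppose first that $M$ is skew, and scale $K$ to be alternating. Then $H+H^\top$ has rank at most two. If four consecutive inner nodes spanned no loop and no backward arc of $H$, then $H+H^\top$ would be tridiagonal on them, with zero diagonal and nonzero determinant. So each of $v_2,\dots,v_5$ and $v_7,\dots,v_{10}$ contains an interval of the path that induces a directed cycle of $H$. Call these intervals $S_1$ and $S_2$.

There is no arc of $H$ from $S_1$ to $S_2$. So $H$ is nonsingular on each of $S_1$, $S_2$ and $S_1\cup S_2$. Let $S$ be one of these sets that has even size. Cayley's Pfaffian identity gives
\[
0\ne K_{xy}\det H[S]=\pm\det K[S+x,S+y]=\pm\operatorname{pf}K[S]\cdot\operatorname{pf}K[S+x+y].
\]
Thus $S$ is feasible. Since the path is shortest, $H[X,S]=0$ and $H[S,Y]=0$. So $K[X,Y\cup S]$ and $K[X\cup S,Y]$ have rank one, and so do $K[Y\cup S,X]$ and $K[Y,X\cup S]$.

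For general $M$, look for $S$ in this way, check its feasibility and these four ranks with the oracle, and reject if anything fails. Otherwise pivot on $S$. Write $K[X,Y]=pq^\top$ and $K[Y,X]=q'p'^\top$. By the four rank conditions, the pivot multiplies these two blocks by scalars, and adds multiples of $pp'^\top$ and $q'q^\top$ to $K[X]$ and $K[Y]$. Unless we reject because of a loop at $x$ or $y$, both multiples are zero. The new $K_{xy}$ is nonzero because $\det H[S]\ne0$. By symmetry of the support, so is the new $K_{yx}$.

By the quotient formula for Schur complements, the new $H$ outside $S$ is the Schur complement of $H[S]$. The path has no forward chords. So eliminating an interval $v_i,\dots,v_j$ creates the arc $v_{i-1}\to v_{j+1}$ and leaves all other forward entries unchanged. Eliminating $S_1$ also leaves $H[S_2]$ unchanged. Hence the path becomes shorter.
\end{proof}

These pivots preserve the graph on $N$ and the classes. They also preserve the gain of $C$ and the absence of a split in $K[C]$, since at most one row and one column of $K[C]$ are rescaled, and the gain is invariant under such scalings. Once $\ell\le10$, add $v_1,\dots,v_\ell$ to $N$. The set stays connected, because each $v_i$ is adjacent to its predecessor or to $x$.

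A new class meets the old set $N$ within one old class. It cannot contain $Y$, because the path would give a nonzero entry of $H$ from its complement into it. So the number of classes that meet $N_0$ increases. There are at most twelve rounds, and hence $|N|\le136$ throughout. The exhaustive tests therefore use a bounded number of queries.
\end{proof}

\subsection{Finding a solution of height one}
\begin{proof}[Proof of Theorem~\ref{thm:test}]
We first decide whether a solution of height one exists, and construct the decomposition if none does. We then find the solution by self-reduction.

\emph{Deciding when $K_0$ is strongly connected.}
Splits can be found as follows. Guess tight arcs $x\to y$ and $y'\to x'$ with $x,x'\in X$ and $y,y'\in Y$, and one more node on each side. The rank conditions say that $u\in X$ forces $v\in X$ whenever $K[\{x,u\},\{y,v\}]$ or $K[\{y',v\},\{x',u\}]$ has rank two. This is a reachability problem. The split is crossing exactly when $w(b_x)\ne w(b_{y'})$.

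If $K_1=0$, return one plain piece. Suppose next that there is no crossing split. By Theorem~\ref{thm:even}, there is no solution of height one exactly when $M$ is skew with side $Z$. In that case the reverse of a tight arc is tight and has the other weight, so every split would be crossing. We therefore answer ``yes'' if $M$ has a split or $Z$ is not a transversal. Otherwise Lemma~\ref{lem:recognize} decides the question.

Now let $(X,Y)$ be a crossing split. The digraphs of the two pieces are known from \eqref{eq:glue}. Let $S+m$ be a shortest tight cycle through $m$ in $K^2$. As the split is crossing, $S$ has height $\pm1$. If $S$ is feasible in $M$, its height is one, and we answer ``yes''.

Otherwise put $T=B\cap Y^\pm$ and $T'=T\triangle S^\pm$. Both are independent. The span of $T$ meets the marker plane in the line of one marker vector $\alpha$, and the span of $T'$ meets it in the line of the other, $\beta$. For $J\subseteq X^\pm$, the ranks of $J+\alpha$, $J+\beta$ and $J+\alpha+\beta$ in $M^1$ are therefore
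\[
r(J\cup T)-|Y|+1,\qquad r(J\cup T')-|Y|+1,\qquad r(J\cup Y^\pm)-|Y|+1 .
\]
This is an oracle for $M^1$, and we treat $M^2$ symmetrically. Recurse on both. If either has a solution of height one, so does $M$, by Lemma~\ref{lem:lift}. Otherwise join the two decompositions. There are $O(|E|)$ calls in total.

\emph{Deciding for arbitrary $K_0$.}
Apply the procedure above to $M[U]$ for each strong component $U$ of $K_0$. If some answer is ``yes'', we are done. Assume that none is. Then $\prod_U\det K[S\cap U]=0$ for every set $S$ of height one. So $\det K[S]$ is a sum over those cycle covers that contain a \emph{cross cycle}, which is a cycle that has exactly one arc of $K_1$ and meets several strong components.

If there is no cross cycle, the answer is ``no''. Otherwise take a shortest one, consisting of a path $P$ of $K_0$ and an arc of $K_1$. The path has no forward chord in $K_0$. In any cross cycle within its node set, the arc of $K_1$ goes backward along $P$ between different strong components. By minimality it joins the ends of $P$, so this cross cycle is the chosen one. Hence the node set of $P$ is feasible, and the answer is ``yes''.

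\emph{Self-reduction.}
Fix the pairs one at a time, keeping a solution of height one. To test a partial choice, minimize the height over its completions by weighted matroid intersection. If there is no completion, or the minimum is positive, the answer is immediate. If the minimum is zero, take a minimizer as $B$, and apply the decision procedure to the submatrix on the pairs not yet fixed.
\end{proof}

\end{document}
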